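# SHARP THRESHOLD FOR SPONTANEOUS SUPERPOSITION BREAKING IN QUANTUM CASCADES AND SINGLE PHOTON DETECTION

Claude

*Autonomous unpublished manuscript*

We treat a detector as a cascade in which every quantum carrier splits unitarily into several new ones, and the last generation leaks weakly to the outside. For an arbitrary cascade we define a gain κ from single-carrier data, and we prove that κ = 1 is the exact threshold for spontaneous superposition breaking. For κ < 1 and small loss, the input superposition can be restored after n generations with error $\kappa^{n+o(n)}$. For κ > 1 any loss, however small, turns the detector state into a mixture of pointer wave packets with Born weights, and the irreversible error is at least a constant times 1 − 1/κ. No symmetry, stabilizer structure or full-rank condition is assumed. For single photon interference on a plate of such cascades we find the limiting state exactly and exhibit a continuous transition.

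## 1. Introduction

The usual account of detection has two stages. Unitary dynamics entangles the object with the detector, and the entangled state is then replaced by a mixture. Panković [1] proposed that the second stage is a continuous phase transition with spontaneous breaking of superposition, and applied this idea to a photon on a photographic plate. There the transition is supposed, by analogy with other broken symmetries. Hepp [2] and Allahverdyan, Balian and Nieuwenhuizen [3] derived effective collapse for particular large detectors. Zurek [4] related it to records held by small fragments of the surroundings.

For an amplifying detector the natural geometry is a tree. Consider first a classical Markov chain on the b-ary tree, with second eigenvalue λ. Weak observations of the leaves reveal something about the root if $b|\lambda|^2>1$ [5], [6]. Janson and Mossel [7] proved that sufficiently weak observations reveal nothing if $b|\lambda|^2<1$. For observation of a small random fraction of leaves, their theorem requires positive transition probabilities, and they asked whether this condition can be removed.

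Quantum thresholds have been obtained for Clifford trees by Ferté and Cao [8], Yadavalli and Marvian [9], and Sommers, Huse and Gullans [10]. For particular non-Clifford trees, the transition was located for specified measurements in [11], [12]. Ferté, Farci and Cao [12] state as an expectation that below their threshold no other measurement on a fraction of the detector reveals the input. Sang, Hsieh and Zou [13] obtained a related criterion for conformal field theory codes, namely scaling dimension above 1/2, from perturbation theory and a scaling hypothesis.

Here we prove a threshold theorem for every homogeneous finite-dimensional quantum tree, allowing all measurements and all recovery operations. Two classical strategies guide us: local contraction near the uninformative fixed point [7], and weighted linear statistics [5], [6]. The classical proofs use conditional independence of the branches, which fails when they are entangled. The new ingredients are the block inequality (13) and the pointer construction (17).

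## 2. Quantum-classical phase transition in an arbitrary cascade

Consider a carrier with Hilbert space H of dimension d ≥ 2, and any isometry

(1) $V:H\to H^{\otimes b}\otimes E,\qquad b\ge2.$

It describes a unitary interaction with fresh parts of the detector, producing b carriers and a residue E. All spaces are finite-dimensional. Applying V to every carrier for n generations gives an isometry $U_n:H\to G_n$.

Label the carriers of generation k by words $v\in\{1,\dots,b\}^k$. Let $\Phi_v$ be the channel from the input to the single carrier v, so that $\Phi_{vw}=\Phi_w\circ\Phi_v$. Put $\pi=1/d$ and $\rho_v=\Phi_v(\pi)$.

For a channel N with Heisenberg adjoint $N^\dagger$ define

(2) $\displaystyle \eta(N)=\sup_{\rho,O}\frac{\mathrm{Var}_\rho(N^\dagger O)}{\mathrm{Var}_{N(\rho)}(O)},$

where O is Hermitian and the denominator is nonzero. This is the contraction coefficient of the Bures metric [14]. The Schwarz inequality shows that the numerator never exceeds the denominator, and η is submultiplicative under composition. Fekete's lemma therefore defines the **gain**

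(3) $\displaystyle \kappa=\lim_{k\to\infty}s_k^{1/k}=\inf_{k\geq1} s_k^{1/k},\qquad s_k=\sum_{|v|=k}\eta(\Phi_v).$

Suppose now that $W:H\to K\otimes G$ is an isometry, where K escapes and G is kept. Let N be the channel to K. Define

(4) $D(N)=\inf\|(1\otimes T)W-\Omega\otimes1_H\|,\qquad \delta(N)=D(N)^2.$

The norm is the operator norm. The infimum runs over spaces F, isometries $T:G\to F\otimes H$ and unit vectors $\Omega\in K\otimes F$. By uniqueness of the Stinespring dilation it depends only on N. It cannot increase if K is processed further. We write as if the infimum were attained; otherwise one takes a limit.

This is the usual information-disturbance measure [15]. Applying T and discarding F restores the input, together with any entanglement it had, to within trace distance D. The escaped system is within trace distance D of a fixed, uncorrelated state. Conversely, dilating a recovery with entanglement fidelity $\mathcal F_e$ and bounding the operator norm by the Hilbert-Schmidt norm gives $\delta\le2d(1-\mathcal F_e)$. So δ measures irreversible breaking of superposition.

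Suppose that each carrier ℓ of generation n leaks independently through a channel $N_\ell$. Everything that does not escape, residues included, is called the detector. Let $\delta_n$ be δ of the total channel from the input to the outside.

The basic example is **loss** with probability f,

(5) $W\psi=\sqrt{1-f}\,|\mathrm{vac}\rangle\otimes\psi+\sqrt f\,\psi\otimes|\mathrm{vac}\rangle,$

where the vacuum is orthogonal to H. It has $\delta(N_\ell)\le2-2\sqrt{1-f}\le2f$. For this leak we write $\delta_n(f)$.

**Theorem.** Let V be any isometry (1), and put $c=9d(d^2-1)$.

**(a)** If κ < 1, there is $\varepsilon_0>0$, depending only on V, such that for all leaks with every $\delta(N_\ell)\le\varepsilon_0$,

(6) $\limsup_n\delta_n^{1/n}\le\kappa.$

**(b)** If κ > 0, then for all n and 0 < f < 1,

(7) $\displaystyle \delta_n(f)\ge\Big[9c\Big(b\sum_{k=0}^n\kappa^{-k}+\kappa^{-n}/f\Big)\Big]^{-1}.$

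**(c)** If κ > 1, there are pointer observables $M_n=\sum_{|\ell|=n}A_\ell$, independent of f, with uniformly bounded second moments and with $U_n^\dagger M_nU_n$ equal to a fixed nonconstant input observable. They have the following property.

Let $M^{\rm in}$ be the sum of $A_\ell$ over the retained carriers, divided by 1 − f. Let g be the square root of the centered normal density with variance $\Delta^2$. For any input ρ and 0 < f < 1, the detector state $\rho_D$ satisfies

(8) $\displaystyle \Big\|\rho_D-\int g(z-M^{\rm in})\,\rho_D\,g(z-M^{\rm in})\,dz\Big\|_1\le\frac{\epsilon_n}{\Delta},\qquad \epsilon_n^2=\frac{dc\,\kappa^{-n}}{f(1-f)}.$

Here $\rho_D$ may include systems entangled with the input. The weights of the wave packets in (8) differ from the Born density $\mathrm{tr}[\rho\,U_n^\dagger g(z-M_n)^2U_n]$ by at most $\epsilon_n/\Delta$ in $L^1$.

Since δ ≤ 4, parts (a) and (b) give, for all sufficiently small f > 0,

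(9) $\lim_n\delta_n(f)^{1/n}=\min(\kappa,1).$

For fixed n, $\delta_n(f)\to0$ as f → 0. The opposite order of limits defines the order parameter $\Theta=\liminf_{f\to0}\liminf_n\delta_n(f)$, and

(10) $\displaystyle \Theta=0\ \text{ for }\kappa<1,\qquad \Theta\ge\frac{1-1/\kappa}{9bc}\ \text{ for }\kappa>1.$

The breaking is thus spontaneous in the same sense as magnetization, with f in the role of the external field. We prove the theorem in six steps.

**Step 1. Comparison of η and δ.** Let $\mathcal V(\rho)$ be the real Hilbert space of Hermitian operators with squared norm $\mathrm{Var}_\rho$, modulo those of zero variance. Let h(N) be the squared Hilbert-Schmidt norm of $N^\dagger:\mathcal V(N(\pi))\to\mathcal V(\pi)$. We claim

(11) $\eta\le9\delta,\qquad\delta\le d\,h,\qquad h\le(d^2-1)\eta.$

A classical counterpart is in [16]. The third inequality holds because $\mathcal V(\pi)$ has dimension $d^2-1$.

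For the first, absorb T into W and put $x=\|W-\Omega\otimes1\|$. Let ψ purify ρ, shift O to have mean zero, and put $\nu=\|OW\psi\|$. The standard deviation of $N^\dagger O$ is the supremum of $|\langle W\varphi,OW\psi\rangle|$ over unit vectors φ ⊥ ψ.

Define $\Omega'=(1\otimes\langle\psi|)W\psi$. Then $\|\Omega'-\Omega\|\le x$ and $\|O\Omega'\|\le\nu$. Replacing Wφ by $\Omega'\otimes\varphi$ changes the scalar product by at most 2xν. Since φ ⊥ ψ, what remains is $\langle O\Omega'\otimes\varphi,(W-\Omega\otimes1)\psi\rangle$, of modulus at most xν. Hence $\eta\le9x^2$.

For the second, let J be the normalized Choi state of N and let $J_0=\pi\otimes N(\pi)$. Choose a Hermitian basis $X_a$ with $X_0=1$ and $\mathrm{tr}(\pi X_aX_{a'})=\delta_{aa'}$. Any Hermitian O can be written as $\sum_aX_a^T\otimes O_a$, and $\mathrm{tr}J_0O^2=\sum_a\mathrm{tr}\,N(\pi)O_a^2$. Cauchy-Schwarz gives

$$\mathrm{tr}(J-J_0)O=\sum_{a\ge1}\mathrm{tr}(\pi X_aN^\dagger O_a)\le(h\ \mathrm{tr}J_0O^2)^{1/2}.$$

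We use two standard facts about the root fidelity $\sqrt{\mathcal F}$ of J and $J_0$ [17]. It equals $\sum_j\sqrt{p_jq_j}$ for the respective outcome probabilities of some projective measurement $\{P_j\}$. It also equals the largest overlap of their purifications.

The support of J lies in that of $J_0$, so we may take $O=\sum_{q_j>0}(p_j/q_j-1)P_j$. This yields

$$2-2\sqrt{\mathcal F}\le\sum_{q_j>0}(p_j-q_j)^2/q_j\le h.$$

Purify $J_0$ as $\Omega\otimes\phi$, with φ maximally entangled. An optimal purification of J has the form Wφ, with W a dilation of N. Therefore $\|W-\Omega\otimes1\|_{HS}^2=d(2-2\sqrt{\mathcal F})\le dh$, which proves (11).

**Step 2. An orthogonal decomposition.** Put $\Pi=1-VV^\dagger$. An operator O acting on child i satisfies

(12) $OV=V\Phi_i^\dagger(O)+\Pi OV.$

This also holds for $O:H\to L\otimes H$, with a spectator space L.

Fix a depth m. For |v| = k < m, consider the subspace of $G_{k+1}$ in which the output block of v lies in ran Π, while the output blocks of all other carriers of generation k lie in ran V. Let $S_v\subset G_m$ be its image under the remaining generations.

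The spaces $S_v$ and ran $U_m$ are mutually orthogonal. Indeed, for any two of them there is a block that lies in ran Π for one and in ran V for the other. Undoing the applications of V identifies $S_v$ with $\mathrm{ran}\,\Pi\otimes G_k^{(v)}$, where $G_k^{(v)}$ consists of all factors of $G_k$ except carrier v.

**Step 3. The block inequality.** Put

$$\sigma_k=\sum_{|v|=k}\delta(\Phi_v),\qquad \Lambda_m=\sigma_m+b\sum_{k=0}^{m-1}\sigma_k\sigma_{m-1-k}.$$

Suppose that the $B=b^m$ carriers of generation m leak through arbitrary channels with $D(N_\ell)\le x$. We claim that the total channel N obeys

(13) $D(N)\le4\sqrt{\Lambda_m}\,x+B^2x^2.$

Take dilations $W_\ell:H\to L_\ell\otimes H$, with $L_\ell=K_\ell\otimes F_\ell$, within x of $\Omega_\ell\otimes1$. Write $W_\ell=\Omega_\ell\otimes Q_\ell+\Gamma_\ell$, where the range of $\Gamma_\ell$ is orthogonal to $\Omega_\ell\otimes H$.

The squared distance from $\Omega_\ell\otimes1$ is $\|2-Q_\ell-Q_\ell^\dagger\|$. It does not increase when a unitary on H replaces $Q_\ell$ by $|Q_\ell|$. We may thus assume $\|\Gamma_\ell\|\le x$ and $\|1-Q_\ell\|\le x^2/2$.

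Expand the tensor product telescopically. In the j-th term, replace the preceding j − 1 factors by $\Omega_\ell\otimes1$, and the j-th difference by Γ. This costs at most $(j-1)x^2+x^2/2$. With $\Omega=\bigotimes_\ell\Omega_\ell$ we obtain

(14) $\displaystyle \Big\|\Big(\bigotimes_\ell W_\ell\Big)U_m-\Omega\otimes U_m-\sum_\ell\Gamma_\ell U_m\Big\|\le B^2x^2/2.$

In a term labelled ℓ, the vectors $\Omega_{\ell'}$ for ℓ′ ≠ ℓ are understood. Terms with different ℓ therefore have orthogonal ranges. For operators with orthogonal ranges, $\|\sum X_j\|^2\le\sum\|X_j\|^2$.

Move each $\Gamma_\ell$ towards the root by repeated use of (12). With the identifications of Step 2,

(15) $\displaystyle \sum_\ell\Gamma_\ell U_m=U_m\sum_\ell\Phi_\ell^\dagger(\Gamma_\ell)+\sum_{|v|<m}Z_vU_{|v|}.$

The term labelled v lies in $(\bigotimes L_\ell)\otimes S_v$, and $Z_v$ acts on carrier v alone:

$$Z_v=\sum_{i=1}^b\ \sum_{|w|=m-|v|-1}\Pi\,[\Phi_w^\dagger(\Gamma_{viw})]_{\text{child }i}\,V.$$

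Compute $\Phi_w^\dagger(\Gamma_\ell)$ in the optimal dilation of $\Phi_w$, and replace that dilation on both sides by its product approximation from (4). This gives a vector $\gamma\perp\Omega_\ell$ in $L_\ell$ with

(16) $\|\Phi_w^\dagger(\Gamma_\ell)-\gamma\otimes1\|\le2xD(\Phi_w).$

Hence the first term of (15) is within $2x\sqrt{\sigma_m}$ of a fixed vector tensored with $U_m$. In $Z_v$ the parts γ ⊗ 1 drop out, because ΠV = 0. Thus $\|Z_v\|^2\le4x^2b\,\sigma_{m-|v|-1}$.

We now construct the recovery. For |v| = k, the isometry $U_k$ is a dilation of $\Phi_v$ with kept space $G_k^{(v)}$. Let $T_v$ be its optimal isometry in (4). Since $T_v$ does not act on carrier v, the operator $(Z_v\otimes T_v)U_k$ is within $\|Z_v\|D(\Phi_v)$ of a fixed vector tensored with $1_H$.

Define $T:G_m\to F'\otimes H$ to be $U_m^\dagger$ on ran $U_m$, to be $1\otimes T_v$ on $S_v$, and to be any isometry on the remainder. Use mutually orthogonal summands of F′ for these pieces. The errors then have orthogonal ranges, so their total squared norm is at most

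$$4x^2\sigma_m+\sum_{|v|<m}\|Z_v\|^2\delta(\Phi_v)\le4x^2\Lambda_m.$$

By (14), the full isometry followed by T is within $2x\sqrt{\Lambda_m}+B^2x^2/2$ of $\Omega'\otimes1$ for some vector Ω′. Normalizing Ω′ at most doubles this distance. This proves (13).

**Step 4. Proof of (a).** Let $x_n$ be the supremum of $\sqrt{\delta_n}$ over the allowed leaks. A subtree of depth n, with its leaks, is itself a leak for the carrier at its root. So for all m ≥ 1 and n ≥ 0,

$$x_{n+m}\le4\sqrt{\Lambda_m}\,x_n+b^{2m}x_n^2.$$

Take κ < u < 1. By (3) and (11), $\sigma_k=O(u^k)$, and hence $\Lambda_m=O(mu^m)$. Fix m with $4\sqrt{\Lambda_m}\le1/2$ and set $\varepsilon_0=b^{-6m}/16$.

For r < m, telescoping gives $x_r\le b^r\sqrt{\varepsilon_0}\le b^{-2m}/4$. Induction then gives $x_{n+m}\le\frac34x_n$, so $x_n\to0$.

For any other block length m′ it follows that $x_{n+m'}\le(4\sqrt{\Lambda_{m'}}+u^{m'})x_n$ for all large n. Letting m′ → ∞ gives $\limsup x_n^{2/n}\le u$. Letting u ↓ κ proves (6).

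**Step 5. Construction of the pointer.** Suppose κ > 0. We claim that there are $A_v\in\mathcal V(\rho_v)$, one for every word v, such that

(17) $\displaystyle A_v=\sum_i\Phi_i^\dagger(A_{vi}),\qquad e_0=1,\qquad e_k:=\sum_{|v|=k}\mathrm{Var}_{\rho_v}(A_v)\le c\,\kappa^{-k}.$

Take 0 < u < κ. By (3), $s_m/u^m\to\infty$. Hence there are arbitrarily large m at which this ratio is at least as large as at every earlier index. For such m we have $s_{m-k}\le u^{-k}s_m$ for all k ≤ m.

Consider the map $(A_\ell)\mapsto\sum_\ell\Phi_\ell^\dagger A_\ell$ from $\bigoplus_{|\ell|=m}\mathcal V(\rho_\ell)$ to $\mathcal V(\pi)$. By (11) its squared Hilbert-Schmidt norm is at least $s_m/(9d)$. Its rank is at most $d^2-1$, so its squared operator norm is at least $s_m/c$.

We can therefore choose the $A_\ell$ so that $e_m\le c/s_m$ and $e_0=1$, with the earlier $A_v$ defined by the recursion in (17). Definition (2) and Cauchy-Schwarz give

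$$e_k\le s_{m-k}\,e_m\le c\,u^{-k}.$$

Let u ↑ κ and m → ∞. Each $\mathcal V(\rho_v)$ is finite-dimensional, so a diagonal subsequence converges to a family satisfying (17).

Choose representatives with $\mathrm{tr}\,\rho_vA_v=0$. The recursion then holds up to operators that annihilate $\rho_v$, and these annihilate ran $U_{|v|}$. Put $M_n=\sum_{|\ell|=n}A_\ell$ and $\|X\|_\pi^2=\mathrm{tr}(\pi X^\dagger X)$.

By (12), $M_nU_n$ equals $U_nA_\emptyset$ plus one term in each $S_v$, namely $\Pi(\sum_iA_{vi})V$ applied to carrier v. The squared norm of that term is at most $b\sum_i\mathrm{Var}(A_{vi})$. Orthogonality gives

(18) $\displaystyle U_n^\dagger M_nU_n=A_\emptyset,\qquad\|M_nU_n\|_\pi^2\le bc\sum_{k=0}^n\kappa^{-k}.$

**Step 6. Proof of (b) and (c).** Under (5), different sets of lost carriers label orthogonal branches. The loss indicators $I_\ell$ are independent, with mean f. Define the outside observable $M^{\rm out}=f^{-1}\sum_\ell I_\ell A_\ell$.

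Its Heisenberg image on the input is $A_\emptyset$, which has variance 1 in the state π. Its own second moment for that input is $\|M_nU_n\|_\pi^2+(1-f)e_n/f$. Inserting it into (2), and using δ ≥ η/9 with (17) and (18), gives (7).

For (c), the statements about the mean and second moment follow from (18) and ρ ≤ dπ. Let Ψ be the total state, with the input purified. Then

(19) $\displaystyle M^{\rm out}-M^{\rm in}=\sum_\ell\frac{I_\ell-f}{f(1-f)}A_\ell,\qquad\|(M^{\rm out}-M^{\rm in})\Psi\|^2\le\frac{d\,e_n}{f(1-f)}\le\epsilon_n^2.$

The two observables commute, so $e^{i\tau M^{\rm in}}\Psi$ and $e^{i\tau M^{\rm out}}\Psi$ differ by at most $|\tau|\epsilon_n$. The second unitary acts only outside the detector. Therefore

$$\|\rho_D-e^{i\tau M^{\rm in}}\rho_De^{-i\tau M^{\rm in}}\|_1\le2|\tau|\epsilon_n.$$

Average over a centered normal τ with variance $1/(4\Delta^2)$. This multiplies the coherence between pointer values z and z′ by $e^{-(z-z')^2/8\Delta^2}$, exactly as the integral in (8) does. This proves (8).

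Finally, $M_n-M^{\rm in}=f(M^{\rm out}-M^{\rm in})$, and these observables all commute. Shifting $g^2$ by t changes it by at most |t|/Δ in $L^1$. Together with (19), this gives the stated weights. ∎

**Noise in every generation.** Suppose κ < 1, and let every carrier of generations 1 to n pass through a noise isometry $H\to K\otimes H$ within y of some Ω ⊗ 1, with K escaping. Removing the noise from the first m generations changes the total isometry by at most $2b^my$. With m as in Step 4,

$$x_{n+m}\le x_n/2+b^{2m}x_n^2+2b^my,\qquad x_r\le2b^my\quad(r<m).$$

For $y\le b^{-3m}/32$, induction gives $x_n\le8b^my$ at every depth. This extends the protection without intermediate correction found in [9] to all encoders with κ < 1 and all weak independent noise.

**Evaluation of the gain.** Suppose that all $\Phi_i$ equal one channel Φ with a full-rank fixed state ω. Since π ≥ ω/d, every $\rho_v\ge\omega/d$. All the variance norms are then uniformly equivalent. By (11) and the spectral radius formula,

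(20) $\kappa=b\lambda^2,$

where λ is the spectral radius of Φ on traceless operators. This has four consequences.

First, the model of [12] is $V=\sum_{j=0,1}(R|j\rangle)^{\otimes2}\langle j|R$, with $R=e^{-i\theta X/4}$ and 0 < θ < π/2. Its Φ is unital, with traceless eigenvalues cos θ, 0, 0. So $\kappa=2\cos^2\theta$. For θ > π/4, a sufficiently small random fraction of the detector decouples in trace norm from a qubit entangled with the input. Conditional entropy is continuous uniformly in the dimension of the conditioning system [18], so their mutual information vanishes as well. This proves the expectation of [12] for such fractions.

Second, an ergodic Markov matrix P is realized by $V|j\rangle=\sum_{y}\prod_i\sqrt{P(j,y_i)}\,|y\rangle\otimes|j,y\rangle$. If $b|\lambda_2(P)|^2<1$, a small random fraction of the leaves carries asymptotically no information about the root, even when P has zero entries. This answers the question in Remark 2.10 of [7].

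Third, for trivial E the cascade is a concatenated code with lowest scaling dimension $-\log_b\lambda$. It has a positive noise threshold when this dimension exceeds 1/2, and no erasure threshold when it is below 1/2. This proves the tree analogue of the criterion of [13].

Fourth, the optimal universal cloner from 1 to b copies has $\lambda=(b+d)/(b(d+1))$ [19]. Hence

(21) $\displaystyle \kappa-1=\frac{(b-1)(b-d^2)}{b(d+1)^2}.$

This dynamics is covariant under all unitaries and prefers no basis. It nevertheless breaks superposition spontaneously for $b>d^2$, and it preserves superposition for $b<d^2$.

## 3. Single photon interference recorded by a plate of cascades

Consider the two experiments discussed in [1]. A photon leaves a beam splitter with amplitudes $c_1,c_2$. The two paths reach segment j of the plate with amplitudes $r_j,t_j$. An optional trajectory entangler TE ends in $|TE,R\rangle$ or $|TE,T\rangle$, according to the path.

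Suppose that absorption excites one two-level carrier in the segment concerned. The resulting state is

(22) $\displaystyle \sum_j|a_j\rangle|1_j\rangle,\qquad|a_j\rangle=c_1r_j|TE,R\rangle+c_2t_j|TE,T\rangle.$

Suppose that each segment is a copy of one cascade without dark counts, so that $V|0\rangle=|0\cdots0\rangle|e_0\rangle$. The vector V|1⟩ may be any unit vector orthogonal to this one. Let $p_i$ be the probability that child i is excited in V|1⟩, and put $\mu=\sum_ip_i$. We exclude the case in which exactly one child is excited with certainty.

We first compute κ. Suppose that a channel N sends |0⟩ to a pure state ζ, and sends |1⟩ to a state with weight 1 − p on ζ. Then

(23) $\eta(N)\ge p,\qquad\delta(N)\le2p.$

For the first bound, take $O=1-|\zeta\rangle\langle\zeta|$ in (2), so that $N^\dagger O=p|1\rangle\langle1|$, and let the excited population of the input tend to zero. For the second, note that the kept vectors accompanying ζ for the two inputs are orthogonal, with norms 1 and $\sqrt{1-p}$. Mapping their directions to |0⟩ and |1⟩ gives $\delta\le2-2\sqrt{1-p}$.

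For $\Phi_v$, the number p is the product of the $p_i$ along v. So (11) and (23) give $\mu^k\le s_k\le18\mu^k$, and **κ = μ**. The fixed state is pure here, so the general definition (3) is needed in place of (20).

For each nonzero occupation pattern y, the operator $V^\dagger|y\rangle\langle y|V$ is a multiple of |1⟩⟨1|. Diagonal observables therefore pull back to diagonal observables. It follows that the number $Z_n$ of excited carriers has exactly the law of a Galton-Watson process with mean offspring κ. Its survival probability q is positive precisely when κ > 1, and $Z_n\to\infty$ almost surely on survival [20].

Now apply any loss 0 < f < 1. Starting from |1⟩, the probability that an excited carrier escapes is $1-\mathbb E(1-f)^{Z_n}$, which tends to q. Escapes from different segments, and no escape of an excitation, leave orthogonal outside states.

The branch with no such escape differs by a vector of vanishing norm from the branch in which the avalanche has died out. In the latter all carriers are in |0⟩, so their loss reveals nothing. Its residue states for different j have equal norms. They are also orthogonal, because the extinct part of $U_n|1\rangle$ is orthogonal to $U_n|0\rangle$.

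As n → ∞, the state of the plate and TE is therefore a mixture of the following alternatives. With weight 1 − q, it is an isometric copy of the whole superposition (22). Otherwise exactly one segment j holds an avalanche and TE is in the normalized state $|a_j\rangle$, with weight

(24) $q\,\big(|c_1r_j|^2+|c_2t_j|^2+2\,\mathrm{Re}[\overline{c_1r_j}\,c_2t_j\langle TE,R|TE,T\rangle]\big).$

Equal TE states give the interference pattern of [1], and orthogonal TE states give its pattern without interference. Both now carry the derived factor q, which does not depend on f.

For example, take b = 2 and $V|1\rangle=(\sqrt p\,|11\rangle+\sqrt{1-p}\,|00\rangle)|e_1\rangle$, with $e_1\perp e_0$. Then κ = 2p. The extinction probability is the least nonnegative root of $s=1-p+ps^2$, so

(25) $q=0\ \text{ for }\kappa\le1,\qquad q=2(1-1/\kappa)\ \text{ for }1<\kappa\le2.$

The probability of collapse thus rises continuously from zero, with critical exponent 1. Applying (23) to the channel onto all last-generation carriers gives Θ ≤ 2q. Hence the linear dependence on 1 − 1/κ in (10) cannot be improved in general.

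This example has Θ = 0 at κ = 1, but that is not universal. Take $V|j\rangle=|j\rangle\otimes(|0,j\rangle+|1,1-j\rangle)/\sqrt2$. One child sees a dephasing channel and the other two see constant channels, so κ = 1. The bit j can be read from the first child, or from the parity of the other two. The probability of reading it recursively from the lost carriers obeys $\alpha_{n+1}=\alpha_n+(1-\alpha_n)\alpha_n^2$ with $\alpha_0=f$, and so tends to 1. The gain alone therefore cannot decide the critical case.

## 4. Conclusion

For every homogeneous finite-dimensional cascade, the single-carrier gain κ separates a reversible phase from a phase with spontaneously broken superposition. Below the threshold we found the exact decay exponent of the recovery error. Above it we constructed a pointer, derived the mixture of its wave packets, and bounded the order parameter from below with the optimal power of κ − 1. For the photographic plate model, this turns the continuous transition proposed in [1] into a consequence of unitary dynamics and arbitrarily small loss.

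The results concern trees and, below threshold, sufficiently weak leaks. The constants are not optimized. The total state always evolves unitarily, and the usual trace rule is assumed, so the selection of one individual outcome is not addressed.
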